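\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\Area}{Area}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}

\begin{abstract}
The scattering data of a surface with boundary tell where, and in which direction, each entering geodesic leaves, but not how far it travels.
We prove that these data determine the Euclidean strip among all complete surfaces of linear area growth.
It follows that the flat annulus is scattering rigid, a case left open by Croke and by Croke and Herreros.
If lengths are also known, then the geodesics in any neighborhood of the normal direction suffice, and no growth condition is needed.
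\end{abstract}

\title{Scattering rigidity of flat strips and annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Scattering data and lens data}

Throughout, a \emph{surface} is a smooth connected Riemannian $2$-manifold with boundary that is complete as a metric space.
It need not be compact or orientable.
For a surface $M$, write $\nu_M$ for the inward unit normal along $\partial M$, and $\partial_+\Omega M$ for the set of unit vectors $X$ based on $\partial M$ with $\langle X,\nu_M\rangle>0$.
Each such $X$ generates a geodesic $\gamma_X$, which we stop at its first return to $\partial M$.
When there is a return, $\alpha_M(X)$ denotes the final velocity and $\ell(\gamma_X)$ the length.

An isometry $h:\partial M\to\partial N$ identifies the unit vectors along the two boundaries by
\[
\varphi(Y+b\,\nu_M)=h_*Y+b\,\nu_N ,\qquad Y\in T\partial M,\ b\in\real .
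\]

\begin{defn}
We say that $N$ has the \emph{scattering data} of $M$ rel $h$ if $\alpha_N\circ\varphi=\varphi\circ\alpha_M$, each side being defined exactly when the other is.
The \emph{length defect} is then
\[
e(X)=\ell(\gamma_{\varphi(X)})-\ell(\gamma_X).
\]
If moreover $e\equiv0$, then $N$ has the \emph{lens data} of $M$ rel $h$.
\end{defn}

We study three flat models, with parameters $a,c>0$.
The \emph{flat strip} is $\real\times[0,a]$, the \emph{flat annulus} is $(\real/c\integer)\times[0,a]$, and the \emph{flat M\"obius band} is the quotient of the flat annulus by $(s,t)\mapsto(s+c/2,\,a-t)$.
In each of them the geodesics parallel to the boundary are trapped.

The first variation formula makes $e$ constant for these models, but it does not give the value of the constant.
Two examples show what can happen.
Croke and Herreros \cite{CH} cut the flat M\"obius band along its core circle and close the cut with a round hemisphere.
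The result is a disk with a $C^{1,1}$ metric and unchanged scattering data, for which $e=c/2$.

For the second example fix $L>0$, and give $(\real/c\integer)\times[0,a+L]$ a metric $dt^2+f(t)^2ds^2$, where $f\ge1$ and $f=1$ outside an interior interval of length $L$.
Let $f$ tend to infinity inside that interval.
By Clairaut's formula the scattering relation converges to that of the flat annulus, while the excess length of each crossing geodesic converges to $L$.
So approximate scattering data alone give no bound on the defect.
Note that the area is unbounded in this family.

\begin{defn}
A surface $N$ has \emph{linear area growth} if
\[
\liminf_{r\to\infty}\frac{\Area B(z,r)}{r}<\infty
\]
for one, and hence for every, $z\in N$.
\end{defn}

\begin{thm}\label{thm:main}
Let $M$ be a flat strip and let $N$ be a surface with linear area growth.
If $N$ has the scattering data of $M$ rel $h$, then $h$ extends to an isometry from $M$ to $N$.
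\end{thm}

Nothing is assumed about the topology, the curvature, the conjugate points or the trapped geodesics of $N$.
The theorem applies, for instance, to any metric on a strip that is uniformly equivalent to the Euclidean one.
Thus a smooth planar layer whose refractive index is bounded above and below cannot be invisible from all directions unless it is flat.

\subsection{Scattering rigidity with trapped geodesics}

\begin{defn}
We call $M$ \emph{scattering rigid} if $h$ extends to an isometry whenever $N$ has the scattering data of $M$ rel $h$.
\emph{Lens rigidity} is defined in the same way from the lens data.
\end{defn}

For compact surfaces without trapped geodesics, the results closest to ours are these:
\begin{enumerate}
\item Simple surfaces are lens rigid (Pestov--Uhlmann \cite{PU}) and scattering rigid (Wen \cite{We}).
\item If there are no conjugate points and the boundary satisfies a generic finiteness condition, the scattering data force $e\equiv0$ (Croke--Wen \cite{CW}).
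\item Oriented surfaces without conjugate points are distinguished from one another by their lens data (Guillarmou--Mazzucchelli--Tzou \cite{GMT}).
\end{enumerate}
In the presence of trapped geodesics, the following is known:
\begin{enumerate}
\item The flat product $D^n\times S^1$ is scattering rigid for $n\ge2$ (Croke \cite{Cr}).
\item The flat annulus, the flat M\"obius band, and negatively curved annuli with convex boundary are lens rigid (Croke--Herreros \cite{CH}).
\item Among oriented surfaces with strictly convex boundary, no conjugate points and hyperbolic trapped set, the scattering data determine the conformal class (Guillarmou \cite{Gu}), and the marked boundary distance determines the metric (Erchenko--Lefeuvre \cite{EL}).
\item Real analytic negatively curved manifolds with strictly convex boundary are distinguished from one another by their scattering data (Guedes Bonthonneau--Guillarmou--J\'ez\'equel \cite{GGJ}).
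\end{enumerate}

Scattering rigidity of the flat annulus is the case $n=1$ missing from \cite{Cr}.
It is not obtained in \cite{CH}, and it is noted in passing as unknown in \cite{CW}, where trapping is excluded.
To our knowledge it has remained open since.
It follows from the periodic case of Theorem \ref{thm:main}.

\begin{cor}\label{cor:annulus}
Every flat annulus is scattering rigid.
\end{cor}

We also find that the topology of the example in \cite{CH} is forced.

\begin{cor}\label{cor:mobius}
Let $M$ be a flat M\"obius band and let $N$ be a compact surface with the scattering data of $M$ rel $h$.
If $N$ is not a disk, then $h$ extends to an isometry.
\end{cor}

Our second theorem strengthens the lens rigidity of the flat annulus from \cite{CH}.
It uses only a thin set of geodesics, and it covers the strip with no condition at infinity.

\begin{thm}\label{thm:normal}
Let $M$ be a flat strip or a flat annulus, $N$ a surface, and $h:\partial M\to\partial N$ an isometry.
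Suppose that $\alpha_N\circ\varphi=\varphi\circ\alpha_M$ and $e=0$ on some neighborhood, in $\partial_+\Omega M$, of the inward normals of one component of $\partial M$.
Then $h$ extends to an isometry from $M$ to $N$.
\end{thm}

The proof of Theorem \ref{thm:main} follows Croke and Wen \cite{CW} in studying the length defect, and its use of pairs of geodesics resembles theirs.
They compare geodesics in pairs with a common endpoint, called the root, and deform a pair until a geodesic has been replaced by its reverse.
Since the defect is constant along the way, it equals its own negative.
On a strip such a deformation is blocked, because the geodesics become infinitely long before they can turn around.
We place the root at an arbitrary point $z\in N$ and open the pair as far as it will go.
This produces an angle $\Theta(z)\le\pi$, with equality exactly when the two limiting geodesics are reverses of each other.
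The defect measures the failure of the reversal: it is half the average of $\sin\Theta$.
We then show that the reversal does take place, apart from a set of roots that is negligible in the average.

Several tools come from elsewhere.
The use of the first variation to recover lengths goes back to Michel \cite{Mi}.
Applying Stokes' theorem to wedge products of cyclically ordered distance functions is Ivanov's device \cite{Iv}.
The limiting geodesics are modeled on the minimal and heteroclinic geodesics of Aubry--Mather theory \cite{Ba}, although no result of that theory is used.
In the proof of Theorem \ref{thm:normal}, the expansion of a Hamilton--Jacobi equation is in the spirit of \cite{LTY}, and the closing differential inequality is in the spirit of \cite{BK,BE}.

\section{Space of geodesics}\label{sec:geodesics}

After rescaling, let $M=S\times[0,1]$, where $S$ is $\real$ or $\real/c\integer$.
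Put $\partial_iN=h(S\times\{i\})$ for $i=0,1$, and use $s\in S$ as the arc length parameter on both curves.
For $|\omega|<\pi/2$, let $\gamma_{s,\omega}$ be the unit speed geodesic of $N$ that enters at $h(s,0)$ with tangential velocity $\sin\omega$.
The scattering relations agree on this geodesic precisely when
\begin{equation}\label{eq:data}
\gamma_{s,\omega}\ \text{ends at}\ h(s+\tan\omega,\,1)\ \text{with tangential velocity}\ \sin\omega .
\end{equation}

In this section we assume \eqref{eq:data} on an open set
\[
U=\{(s,\omega):|\omega|<\omega_0(s)\},\qquad 0<\omega_0(s)\le\pi/2 .
\]
We say that the data are \emph{full} if $\omega_0\equiv\pi/2$.
The geodesics entering through $\partial_1N$ will not be used.

\begin{prop}\label{prop:constant}
There is a constant $L$ such that $\ell(\gamma_{s,\omega})=\sec\omega+L$ on $U$.
\end{prop}

\begin{proof}
The geodesic $\gamma_{s,\omega}$ meets $\partial N$ only at its ends, and transversely.
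So its length $\ell$ is a smooth function on $U$.
By the first variation formula and \eqref{eq:data},
\[
d\ell=\sin\omega\;d(s+\tan\omega)-\sin\omega\;ds=d(\sec\omega),
\]
and $U$ is connected.
\end{proof}

The constant $L$ is the length defect.
We write $D=1+L$ for the common length of the geodesics $\gamma_{s,0}$.

\begin{prop}\label{prop:coordinates}
The map $\Psi(s,t)=\gamma_{s,0}(t)$ is a diffeomorphism from $S\times[0,D]$ onto $N$.
In these coordinates the metric is
\[
dt^2+f(s,t)^2ds^2,\qquad f>0,\qquad f(s,0)=f(s,D)=1 .
\]
\end{prop}

\begin{proof}
Since $N$ is complete, its closed balls are compact.
Hence each $y\in\partial_1N$ is joined to the closed set $\partial_0N$ by a shortest curve.
This curve leaves $\partial_0N$ orthogonally, and it is a geodesic until it next touches $\partial N$.
So it begins with the whole of some $\gamma_{s,0}$, and its length is at least $D$.
It follows that $d(\partial_0N,\partial_1N)=D$, and that every $\gamma_{s,0}$ is a shortest curve from $\partial_0N$ to $\partial_1N$.
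In particular $d(\Psi(s,t),\partial_0N)=t$.

Two of these geodesics cannot meet at an interior point, since switching from one to the other would give a curve of length $D$ with a corner.
They have distinct endpoints by \eqref{eq:data}.
So $\Psi$ is injective.

A shortest curve from $\partial_0N$ has no focal point before its end, so $d\Psi$ is invertible for $0<t<D$.
It is also invertible for $t=0$ and $t=D$, where $\partial_s\Psi$ is a unit vector tangent to $\partial N$.
As $\Psi$ sends boundary to boundary, its image is open.
The map $s\mapsto h(s,0)$ is proper and $d(\Psi(s,t),h(s,0))\le D$, so $\Psi$ is proper and its image is closed.
Thus $\Psi$ is onto.
The form of the metric follows from the Gauss lemma.
\end{proof}

From now on we identify $N$ with $S\times[0,D]$.
To prove that $h$ extends to an isometry, it is enough to show that $D=1$ and $f\equiv1$.

If $S$ is a circle, we replace $N$ by its universal cover $\real\times[0,D]$.
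There the geodesic $\gamma_{s,\omega}$ ends at $(s+\tan\omega+mc,\,D)$ for an integer $m$.
This integer is continuous in $\omega$ and vanishes for $\omega=0$, so \eqref{eq:data} holds in the cover.
The cover has linear area growth, because it has a cocompact isometric action of $\integer$.
\emph{We may therefore assume that $S=\real$.}

\begin{prop}\label{prop:eikonal}
The formula
\begin{equation}\label{eq:defu}
u_\omega(\gamma_{s,\omega}(\tau))=s\sin\omega+\tau
\end{equation}
defines a smooth function of $(z,\omega)$ on a neighborhood of $N\times\{0\}$.
If the data are full, it defines a smooth function on $N\times(-\pi/2,\pi/2)$.
In both cases $\nabla u_\omega=\gamma_{s,\omega}'$, $u_0=t$, and
\begin{equation}\label{eq:boundary}
u_\omega(s,0)=s\sin\omega,\qquad u_\omega(s,D)=s\sin\omega+\cos\omega+L .
\end{equation}
\end{prop}

\begin{proof}
Put $\ell_\omega=\sec\omega+L$ and $F_\omega(s,r)=\gamma_{s,\omega}(r\ell_\omega)$ for $0\le r\le1$.
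The map $F_\omega$ sends boundary to boundary, and $F_0$ is a diffeomorphism by Proposition \ref{prop:coordinates}.
The first assertion follows from the inverse function theorem, applied to $(s,r,\omega)\mapsto(F_\omega(s,r),\omega)$ along $\omega=0$.

Now suppose that the data are full.
Let $J=\partial_s\gamma_{s,\omega}$, and let $y$ be its component along the unit normal of $\gamma_{s,\omega}$ that equals $\cos\omega\,\partial_s-\sin\omega\,\partial_t$ at $\tau=0$.
Then $y$ solves the scalar Jacobi equation.
At both ends of the geodesic we have $J=\partial_s$ and $\gamma_{s,\omega}'=\sin\omega\,\partial_s+\cos\omega\,\partial_t$, so $y=\cos\omega>0$ there.

Fix $s$.
The set of $\omega$ for which $y>0$ on $[0,\ell_\omega]$ is open.
It contains $0$, since $y=f$ for $\omega=0$.
It is also closed, since a nonnegative solution with an interior zero has a double zero and vanishes identically.
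So $y>0$ for all $\omega$, and $F_\omega$ is a local diffeomorphism.
It is proper for the same reason as $\Psi$.
Hence it is a covering of the simply connected surface $N$, and so a diffeomorphism.
This proves the second assertion.

In either case, $\langle J,\gamma_{s,\omega}'\rangle$ is constant along $\gamma_{s,\omega}$ and equals $\sin\omega$ at $\tau=0$.
By \eqref{eq:defu} we have $du_\omega(J)=\sin\omega$ and $du_\omega(\gamma_{s,\omega}')=1$.
Therefore $\nabla u_\omega=\gamma_{s,\omega}'$.
Finally, the geodesic ending at $(s,D)$ starts at $(s-\tan\omega,0)$, so
\[
u_\omega(s,D)=(s-\tan\omega)\sin\omega+\sec\omega+L=s\sin\omega+\cos\omega+L. \qedhere
\]
\end{proof}

\section{Pairs of geodesics}\label{sec:pairs}

In this section and the next, the data are full.
Through each point $z\in N$ there is then exactly one geodesic with a given entry angle $\omega$.
Two entry angles give a \emph{pair} of geodesics with \emph{root} $z$.

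\subsection{The angle of a pair}

Define a smooth function $\theta_\omega(z)$ on $N\times(-\pi/2,\pi/2)$ by
\begin{equation}\label{eq:theta}
du_\omega=f\sin\theta_\omega\;ds+\cos\theta_\omega\;dt,\qquad\theta_0=0 .
\end{equation}
Thus $\theta_\omega(z)$ is the angle at $z$ from $\partial_t$ to the geodesic with entry angle $\omega$.
On $\partial_0N$ we have $\theta_\omega=\omega$.

\begin{prop}\label{prop:order}
If $\omega<\omega'$, then $0<\theta_{\omega'}-\theta_\omega<\pi$ everywhere on $N$.
\end{prop}

\begin{proof}
We cannot have $\nabla u_{\omega'}(z)=\nabla u_\omega(z)$, since the two geodesics would coincide and have the same entry angle.
We cannot have $\nabla u_{\omega'}(z)=-\nabla u_\omega(z)$ either, since each geodesic would be the reverse of the other, whereas both run from $\partial_0N$ to $\partial_1N$.
So the continuous function $\theta_{\omega'}-\theta_\omega$ avoids $\pi\integer$.
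It equals $\omega'-\omega\in(0,\pi)$ on $\partial_0N$, and $N$ is connected.
\end{proof}

We may now define $\theta_{\pm\pi/2}$ as monotone limits.
These are bounded measurable functions, and so is
\[
\Theta=\theta_{\pi/2}-\theta_{-\pi/2}\in(0,\pi].
\]

\subsection{Integrating over the root}

Put $v_\omega=u_\omega-s\sin\omega$.
By \eqref{eq:boundary}, $v_\omega=0$ on $\partial_0N$ and $v_\omega=\cos\omega+L$ on $\partial_1N$.

\begin{lem}\label{lem:lipschitz}
We have $|v_{\omega'}-v_\omega|\le|\omega'-\omega|$ on $N$.
\end{lem}

\begin{proof}
Differentiating $|\nabla u_\omega|^2=1$ in $\omega$ shows that $\partial_\omega u_\omega$ is constant along $\gamma_{s_0,\omega}$.
By \eqref{eq:boundary} the constant is $s_0\cos\omega$.
So at a point $(s,t)$ of this geodesic,
\[
\partial_\omega v_\omega=(s_0-s)\cos\omega .
\]
By Proposition \ref{prop:order}, $\sin\theta_\omega$ has the sign of $\omega$.
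Hence $s$ is monotone along $\gamma_{s_0,\omega}$, which gives $|s-s_0|\le|\tan\omega|$.
Therefore $|\partial_\omega v_\omega|\le|\sin\omega|\le1$.
\end{proof}

Let $N_R=[-R,R]\times[0,D]$, and let $dA=f\,ds\wedge dt$ be the area form.

\begin{prop}\label{prop:stokes}
Let $R>0$ and $-\pi/2\le\omega\le\omega'\le\pi/2$, and put $\Delta=\sin\omega'-\sin\omega$.
Then
\begin{align}
\Big|\int_{N_R}\sin(\theta_{\omega'}-\theta_\omega)\,dA-2R\big(\sin(\omega'-\omega)+L\Delta\big)\Big|&\le2D(\omega'-\omega),\label{eq:sine}\\
\Big|\int_{N_R}(\theta_{\omega'}-\theta_\omega)\,dA-2R\big(\omega'-\omega+L\Delta\big)\Big|&\le2D(\omega'-\omega).\label{eq:angle}
\end{align}
\end{prop}

\begin{proof}
By dominated convergence we may assume that $|\omega|,|\omega'|<\pi/2$.
From \eqref{eq:theta},
\begin{align*}
\sin(\theta_{\omega'}-\theta_\omega)\,dA&=du_{\omega'}\wedge du_\omega\\
&=\sin\omega'\;ds\wedge dv_\omega-\sin\omega\;ds\wedge dv_{\omega'}+d\big((v_{\omega'}-v_\omega)\,dv_\omega\big).
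\end{align*}
The integral over $N_R$ of the first two terms is
\[
2R\big(\sin\omega'\,(\cos\omega+L)-\sin\omega\,(\cos\omega'+L)\big)=2R\big(\sin(\omega'-\omega)+L\Delta\big).
\]
Apply Stokes' theorem to the last term.
The sides $t=0$ and $t=D$ contribute nothing, because $v_\omega$ is constant on each of them.
On the sides $s=\pm R$ we have $|\partial_tv_\omega|=|\cos\theta_\omega|\le1$.
By Lemma \ref{lem:lipschitz}, each of these sides contributes at most $D(\omega'-\omega)$ in absolute value.
This proves \eqref{eq:sine}.

Divide \eqref{eq:sine} by $\omega'-\omega$ and let $\omega'\downarrow\omega$.
Since $\theta$ is smooth and $N_R$ is compact, we get
\[
\Big|\int_{N_R}\partial_\omega\theta_\omega\,dA-2R(1+L\cos\omega)\Big|\le2D .
\]
Integrating in $\omega$ gives \eqref{eq:angle}.
\end{proof}

\section{Geodesics near the tangential direction}\label{sec:tangential}

This section is devoted to the following statement.

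\begin{prop}\label{prop:defect}
If the data are full and $N$ has linear area growth, then $L=0$.
\end{prop}

The rectangle $N_R$ lies within distance $R+D$ of the point $(0,0)$.
So there are $R_j\to\infty$ for which $\Area(N_{R_j})/R_j$ is bounded.
For a bounded measurable function $g$ on $N$, put
\[
\EE[g]=\lim_j\frac1{2R_j}\int_{N_{R_j}}g\,dA,
\]
where the limit is taken along a fixed free ultrafilter.
We use only that $\EE$ is linear and order preserving, and that $\EE[1]<\infty$.
When $N$ covers an annulus and $g$ is periodic, $\EE[g]$ is simply the integral of $g$ over the annulus, divided by $c$.

By Proposition \ref{prop:stokes}, for $-\pi/2\le\omega\le\omega'\le\pi/2$,
\begin{align}
\EE[\sin(\theta_{\omega'}-\theta_\omega)]&=\sin(\omega'-\omega)+L(\sin\omega'-\sin\omega),\label{eq:Esine}\\
\EE[\theta_{\omega'}-\theta_\omega]&=\omega'-\omega+L(\sin\omega'-\sin\omega).\label{eq:Eangle}
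\end{align}
The defect cancels when we subtract.
With $\kappa(x)=x-\sin x$, which is nonnegative, increasing and convex on $[0,\pi]$, we obtain
\begin{equation}\label{eq:Ekappa}
\EE[\kappa(\theta_{\omega'}-\theta_\omega)]=\kappa(\omega'-\omega).
\end{equation}
For the widest pair, \eqref{eq:Esine} and \eqref{eq:Ekappa} read
\begin{equation}\label{eq:widest}
\EE[\sin\Theta]=2L,\qquad\EE[\kappa(\Theta)]=\pi .
\end{equation}
In particular $L\ge0$.

For $0<\eta<\pi/2$, let $\chi_\eta$ be the indicator function of the set $\{\Theta\ge\pi-\eta\}$.
This is the set of roots at which the reversal is achieved to within $\eta$.
The next lemma says that it is on average at least as large as the flat strip.

\begin{lem}\label{lem:mass}
We have $\EE[\chi_\eta]\ge1$ for every $\eta\in(0,\pi/2)$.
\end{lem}

\begin{proof}
Fix $\eta$ and write $\chi=\chi_\eta$.
For small $\varepsilon>0$ put
\[
\delta=\theta_{\pi/2}-\theta_{\pi/2-\varepsilon},
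\]
so that $0\le\delta\le\Theta\le\pi$ and $\Theta-\delta=\theta_{\pi/2-\varepsilon}-\theta_{-\pi/2}$.
By \eqref{eq:Eangle}, \eqref{eq:Esine} and \eqref{eq:Ekappa},
\begin{align}
\EE[\delta]&=\varepsilon+L(1-\cos\varepsilon),\label{eq:d1}\\
\EE[\sin(\Theta-\delta)]&=\sin\varepsilon+L(1+\cos\varepsilon),\label{eq:d2}\\
\EE[\kappa(\delta)]&=\kappa(\varepsilon).\label{eq:d3}
\end{align}

We first show that $\delta$ is concentrated where $\chi=1$.
Since the cosine decreases on $[0,\pi]$,
\begin{align*}
\delta+\sin\Theta-\sin(\Theta-\delta)&=\int_{\Theta-\delta}^{\Theta}(1+\cos x)\,dx\\
&\ge(1+\cos\Theta)\,\delta\ \ge\ (1-\cos\eta)(1-\chi)\,\delta .
\end{align*}
By \eqref{eq:widest}, \eqref{eq:d1} and \eqref{eq:d2}, the left side has average
\[
\kappa(\varepsilon)+2L(1-\cos\varepsilon)=O(\varepsilon^2).
\]
As $\eta$ is fixed, it follows that $\EE[(1-\chi)\delta]=O(\varepsilon^2)$.
Together with \eqref{eq:d1} this gives
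\begin{equation}\label{eq:concentrate}
\EE[\chi\delta]=\varepsilon+O(\varepsilon^2).
\end{equation}

Next, since $\kappa$ is nonnegative and convex on $[0,\pi]$,
\[
\kappa(\delta)\ \ge\ \chi\,\kappa(\delta)\ \ge\ \chi\,\big(\kappa(\varepsilon)+\kappa'(\varepsilon)(\delta-\varepsilon)\big).
\]
Taking averages and using \eqref{eq:d3} and \eqref{eq:concentrate}, we find
\[
\kappa(\varepsilon)\ \ge\ \big(\kappa(\varepsilon)-\varepsilon\kappa'(\varepsilon)\big)\,\EE[\chi]+\kappa'(\varepsilon)\big(\varepsilon+O(\varepsilon^2)\big).
\]
Here $\kappa(\varepsilon)=\varepsilon^3/6+O(\varepsilon^5)$ and $\kappa'(\varepsilon)=\varepsilon^2/2+O(\varepsilon^4)$.
Dividing by $\varepsilon^3$ and letting $\varepsilon\to0$ gives
\[
\tfrac16\ \ge\ -\tfrac13\,\EE[\chi]+\tfrac12 ,
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
By Lemma \ref{lem:mass}, $\EE[\chi_\eta\,\kappa(\Theta)]\ge\kappa(\pi-\eta)$.
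So the second identity in \eqref{eq:widest} leaves
\begin{equation}\label{eq:rest}
\EE[(1-\chi_\eta)\,\kappa(\Theta)]\ \le\ \pi-\kappa(\pi-\eta)=\eta+\sin\eta\ \le\ 2\eta .
\end{equation}
Let $0<\eta\le\beta<\pi/2$.
At every point of $N$,
\[
\sin\Theta\ \le\ \beta+\frac{(1-\chi_\eta)\,\kappa(\Theta)}{\kappa(\beta)} .
\]
Indeed, if $\Theta\le\beta$ or $\Theta\ge\pi-\eta$ then $\sin\Theta\le\beta$, and otherwise the fraction is at least $1$.
By \eqref{eq:widest} and \eqref{eq:rest},
\[
0\ \le\ 2L\ \le\ \beta\,\EE[1]+\frac{2\eta}{\kappa(\beta)} .
\]
Let $\eta\to0$ and then $\beta\to0$.
Since $\EE[1]<\infty$, we conclude that $L=0$.
\end{proof}

\section{Proof of the main theorem}

We use Theorem \ref{thm:normal}, whose proof is given in Section \ref{sec:normal} and does not depend on Sections \ref{sec:pairs} and \ref{sec:tangential}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The data are full, so $L=0$ by Proposition \ref{prop:defect}.
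Thus $e$ vanishes on all geodesics entering through $\partial_0N$, and Theorem \ref{thm:normal} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:annulus}]
Let $N$ have the scattering data of a flat annulus.
By Proposition \ref{prop:coordinates} and the discussion after it, $N$ is an annulus whose universal cover has linear area growth and satisfies \eqref{eq:data} for all $(s,\omega)$.
Proposition \ref{prop:defect} gives $L=0$, and Theorem \ref{thm:normal} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mobius}]
Rescale so that $a=1$, and use $h$ to parametrize the circle $\partial N$ by $s\in\real/c\integer$.
The geodesic that enters at $s$ with tangential velocity $\sin\omega$ leaves at $s+c/2+\tan\omega$ with the same tangential velocity.

Since $N$ is not a disk, $H_1(N;\integer/2)\ne0$.
The class of $\partial N$ in this group is zero.
So $N$ has a connected double cover $N'$ whose boundary consists of two circles $C_0$ and $C_1$, each mapped isometrically onto $\partial N$.

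By continuity, the geodesics entering $N'$ through $C_0$ all leave through the same circle.
A shortest curve from $C_0$ to $C_1$ begins with one of these geodesics and does not return to $C_0$.
Hence they all leave through $C_1$.

Give the parameter $s$ to the point of $C_0$ above $s$, and to the point of $C_1$ above $s+c/2$.
Then $N'$ satisfies \eqref{eq:data} for all $(s,\omega)$.
As in the proof of Corollary \ref{cor:annulus}, this parametrization of $\partial N'$ extends to an isometry from the flat annulus onto $N'$.
The deck transformation is an isometry that agrees with $(s,t)\mapsto(s+c/2,\,1-t)$ on the boundary, and therefore everywhere.
Passing to the quotient gives an isometry from $M$ to $N$ that extends $h$.
\end{proof}

\section{Geodesics near the normal direction}\label{sec:normal}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
We are in the situation of Section \ref{sec:geodesics} with $L=0$, and we may take $S=\real$.
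So $N=\real\times[0,1]$ with the metric $dt^2+f^2ds^2$.
Put $k=f^{-2}$.
We must show that $k\equiv1$.

Regard the function $u_\omega$ of Proposition \ref{prop:eikonal} as a smooth function $u$ of $(s,t,p)$, where $p=\sin\omega$.
In this proof the subscripts $s$ and $t$ denote partial derivatives.
Near $p=0$ the equation $|\nabla u|=1$ reads
\begin{equation}\label{eq:HJ}
u_t=\sqrt{1-k\,u_s^2}=1-\tfrac12k\,u_s^2-\tfrac18k^2u_s^4+O(u_s^6),
\end{equation}
and \eqref{eq:boundary} becomes
\begin{equation}\label{eq:bc}
u(s,0,p)=ps,\qquad u(s,1,p)=ps+\sqrt{1-p^2}.
\end{equation}
Since $u=t$ for $p=0$, we have $u_s=O(p)$.
By \eqref{eq:HJ} the coefficient of $p$ in $u$ does not depend on $t$, and by \eqref{eq:bc} it equals $s$.
So the Taylor expansion of $u$ has the form
\[
u=t+ps-\tfrac12p^2H+\tfrac12p^3V-\tfrac18p^4W+O(p^5),
\]
with $H$, $V$, $W$ smooth functions of $(s,t)$.
Then
\[
u_s^2=p^2-p^3H_s+p^4\big(\tfrac14H_s^2+V_s\big)+O(p^5).
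\]
Comparing the coefficients of $p^2$, $p^3$ and $p^4$ in \eqref{eq:HJ} gives
\begin{equation}\label{eq:system}
H_t=k,\qquad V_t=kH_s,\qquad W_t=k^2+kH_s^2+4kV_s .
\end{equation}
By \eqref{eq:bc},
\begin{equation}\label{eq:ends}
(H,V,W)=(0,0,0)\ \text{at}\ t=0,\qquad(H,V,W)=(1,0,1)\ \text{at}\ t=1 .
\end{equation}

Define a smooth function on $\real$ by
\[
P(s)=\int_0^1kHH_s\,dt .
\]
We have $H=0$ at $t=0$ and $V_s=0$ at $t=1$.
So integration by parts and \eqref{eq:system} give
\[
\int_0^1kV_s\,dt=\int_0^1H_tV_s\,dt=-\int_0^1H\,(kH_s)_s\,dt=-P'+\int_0^1kH_s^2\,dt .
\]
Integrating the last equation of \eqref{eq:system} and using \eqref{eq:ends}, we obtain
\[
1=\int_0^1k^2\,dt+5\int_0^1kH_s^2\,dt-4P' .
\]
Also $\int_0^1k\,dt=H(s,1)=1$, so that $\int_0^1k^2\,dt-1=\int_0^1(k-1)^2\,dt$.
Therefore
\begin{equation}\label{eq:energy}
4P'=\int_0^1(k-1)^2\,dt+5\int_0^1kH_s^2\,dt .
\end{equation}

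On the other hand $\int_0^1kH^2\,dt=\int_0^1H_tH^2\,dt=\frac13$.
By the Cauchy--Schwarz inequality, $P^2\le\frac13\int_0^1kH_s^2\,dt$.
Hence
\[
4P'\ge15P^2\quad\text{on all of }\real .
\]
This forces $P\equiv0$.
Indeed, if $P(s_0)>0$, then $P>0$ and $(1/P)'\le-15/4$ on $[s_0,\infty)$, which is impossible.
If $P(s_0)<0$, the same argument applies to $s\mapsto-P(-s)$.
Now \eqref{eq:energy} gives $k\equiv1$.
So the map $\Psi$ of Proposition \ref{prop:coordinates} is an isometry extending $h$.
\end{proof}

\begin{rem}
Three questions are not settled here.
We do not know whether the growth condition can be removed from Theorem \ref{thm:main}; the second example of the introduction shows why it enters an averaging argument.
We do not know whether a \emph{smooth} disk can have the scattering data of a flat M\"obius band.
Finally, our proof does not extend to the slabs $T^n\times[0,a]$ with $n\ge2$, since Proposition \ref{prop:order} relies on the cyclic order of the directions at a point of a surface.
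\end{rem}

\begin{thebibliography}{GMT}

\bibitem[Ba]{Ba}
V.~Bangert, \emph{Geodesic rays, Busemann functions and monotone twist maps}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 49--63.

\bibitem[BE]{BE}
V.~Bangert and P.~Emmerich, \emph{Area growth and rigidity of surfaces without conjugate points}, J. Differential Geom. \textbf{94} (2013), 367--385.

\bibitem[BK]{BK}
K.~Burns and G.~Knieper, \emph{Rigidity of surfaces with no conjugate points}, J. Differential Geom. \textbf{34} (1991), 623--650.

\bibitem[Cr]{Cr}
C.~B.~Croke, \emph{Scattering rigidity with trapped geodesics}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 826--836.

\bibitem[CH]{CH}
C.~B.~Croke and P.~Herreros, \emph{Lens rigidity with trapped geodesics in two dimensions}, Asian J. Math. \textbf{20} (2016), 47--57.

\bibitem[CW]{CW}
C.~B.~Croke and H.~Wen, \emph{Scattering data versus lens data on surfaces}, arXiv:1508.03081.

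\bibitem[EL]{EL}
A.~Erchenko and T.~Lefeuvre, \emph{Marked boundary rigidity for surfaces of Anosov type}, arXiv:2305.06893.

\bibitem[GGJ]{GGJ}
Y.~Guedes Bonthonneau, C.~Guillarmou and M.~J\'ez\'equel, \emph{Scattering rigidity for analytic metrics}, arXiv:2201.02100.

\bibitem[Gu]{Gu}
C.~Guillarmou, \emph{Lens rigidity for manifolds with hyperbolic trapped set}, J. Amer. Math. Soc. \textbf{30} (2017), 561--599.

\bibitem[GMT]{GMT}
C.~Guillarmou, M.~Mazzucchelli and L.~Tzou, \emph{Boundary and lens rigidity for non-convex manifolds}, Amer. J. Math. \textbf{143} (2021), 533--575.

\bibitem[Iv]{Iv}
S.~V.~Ivanov, \emph{On two-dimensional minimal fillings}, St. Petersburg Math. J. \textbf{13} (2002), 17--25.

\bibitem[LTY]{LTY}
S.~Luo, H.~V.~Tran and Y.~Yu, \emph{Some inverse problems in periodic homogenization of Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 1585--1617.

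\bibitem[Mi]{Mi}
R.~Michel, \emph{Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques}, Invent. Math. \textbf{65} (1981), 71--83.

\bibitem[PU]{PU}
L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. (2) \textbf{161} (2005), 1093--1110.

\bibitem[We]{We}
H.~Wen, \emph{Simple Riemannian surfaces are scattering rigid}, Geom. Topol. \textbf{19} (2015), 2329--2357.

\end{thebibliography}

\end{document}
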